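# Local expansions of iterated paraproducts, one letter at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailleul & Moench proved that the iterated paraproducts of finitely many Hölder distributions, with exponents of either sign, define a model on an explicit regularity structure. We give a short proof of this theorem. Each recentred iterated paraproduct is obtained from the previous one by applying one paraproduct, adding a low frequency term and subtracting a Taylor polynomial. A single dyadic estimate then gives all the bounds. We also recover the lift of paracontrolled systems to modelled distributions.

## 1 – Introduction

All distributions below live on $\mathbb R^d$. Fix a radial Schwartz function $K$ whose Fourier transform equals $1$ on $\{|\xi|\le 3/4\}$ and vanishes outside $\{|\xi|\le 4/3\}$, so that $\int z^\ell K(z)\,dz=\delta_{\ell,0}$ for $\ell\in\mathbb N^d$. With $\varphi_x^\lambda=\lambda^{-d}\varphi((\cdot-x)/\lambda)$, put
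$$
(S_i^\ell u)(y)=\big\langle u,(\cdot-y)^\ell K_y^{2^{-i}}\big\rangle,\qquad S_i=S_i^0\qquad(i\ge0).
$$
The Littlewood–Paley blocks are $\Delta_{-1}=S_0$ and $\Delta_i=S_{i+1}-S_i$, and $C^\gamma$ is the space with norm $\|u\|_\gamma=\sup_i2^{i\gamma}\|\Delta_iu\|_\infty$. The weighted paraproducts are
$$
\mathsf P_\ell(u,f)=\sum_{i\ge1}(S_{i-1}^\ell u)\,\Delta_if,
$$
and $\mathsf P=\mathsf P_0$ is Bony's paraproduct. The $i$-th term has its spectrum in $2^i\mathcal C$, where $\mathcal C=\{1/12\le|\xi|\le10/3\}$. For $\gamma<0$ the identity $S_i^\ell=S_i^\ell S_{i+1}$ gives $\|S_i^\ell u\|_\infty\lesssim2^{-i(\gamma+|\ell|)}\|u\|_\gamma$. A series whose $i$-th term has spectrum in $2^i\mathcal C$ and size $2^{-i\theta}$ defines an element of $C^\theta$ [1, Lemma 2.69], so
$$
\|\mathsf P_\ell(u,f)\|_{\gamma+\beta+|\ell|}\lesssim\|u\|_\gamma\|f\|_\beta\qquad(\gamma<0,\ \beta\in\mathbb R).\tag{1.1}
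$$

### 1.1 – Expansions of iterated paraproducts.

Take $f_j\in C^{\alpha_j}$. The iterated paraproduct $\mathsf P(\cdots\mathsf P(\mathsf P(f_1,f_2),f_3)\cdots,f_n)$ is in general no more regular than $f_n$, yet it can be described near each point to order $\alpha_1+\dots+\alpha_n$. An instance with two functions appears in Bailleul & Bernicot's work [2]. Hoshino treated positive exponents with sum less than $1$ in [10], and two or three positive exponents of any size in [11]. For two functions, the coefficient of $(y-x)^k/k!$ in his expansion is the value at $x$ of
$$
\partial^k\mathsf P(f_1,f_2)-\sum_{\substack{k_1+k_2=k\\|k_1|<\alpha_1,\ |k_2|>\alpha_2}}\binom{k}{k_1}\,\partial^{k_1}f_1\,\partial^{k_2}f_2.\tag{1.2}
$$
The general case, with any $n$ and exponents of either sign, is the main theorem of Bailleul & Moench [4].

Our starting point is visible when $\alpha_1,\alpha_2>0$ and $\alpha_1+\alpha_2<1$. Since $\mathsf P(1,f)=f-S_1f$, we have
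$$
\mathsf P(f_1,f_2)-f_1(x)f_2=\mathsf P\big(f_1-f_1(x),f_2\big)-f_1(x)\,S_1f_2.\tag{1.3}
$$
On the right, the paraproduct acts on a function that is small near $x$, and the last term is smooth. We show that an identity of this form holds at every order.

### 1.2 – The regularity structure and its model.

Appendix A recalls the vocabulary of regularity structures.

*1. The structure.* Consider a finite alphabet in which each letter $a$ has an exponent $\alpha_a\in\mathbb R$. A *word* is either the empty word $\mathbf 1$, of degree $0$, or a symbol
$$
w=[a_1\dots a_m]^{\boldsymbol k}_{\boldsymbol\ell},\qquad|w|=\sum_{j=1}^m\big(\alpha_{a_j}-|k_j|\big)+\sum_{j=1}^{m-1}|\ell_j|.
$$
Each letter carries a *derivative* $k_j\in\mathbb N^d$, and each of the $m-1$ links between consecutive letters carries a *weight* $\ell_j\in\mathbb N^d$. A *cut* $w=w'\cdot w''$ splits $w$ at a link of weight $0$ into an initial word $w'$ and a final word $w''$. For $w\ne\mathbf 1$ we also count $w=w\cdot\mathbf 1$ as a cut. Thus $w'$ is never empty, and $|w|=|w'|+|w''|$.

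Let $V$ be the vector space with basis $X^qw$, for $q\in\mathbb N^d$ and $w$ a word, graded by $|X^qw|=|q|+|w|$. Let $V^+$ be the free commutative algebra, with unit $\mathbf 1$, generated by $X_1,\dots,X_d$ and the words of positive degree. Degrees add under products. The $\mathbb R[X]$-linear map $\pi:V\to V^+$ keeps $\mathbf 1$ and the words of positive degree, and kills the other words.

For $1\le\mu\le d$, let $D_\mu w$ be the sum of the words obtained by adding the unit multi-index $e_\mu$ to one derivative of $w$. Let $L_\mu w$ be the sum of those obtained by adding $e_\mu$ to one weight. Empty sums are zero. On $V$ we set
$$
D_\mu(X^qw)=q_\mu X^{q-e_\mu}w+X^qD_\mu w,\qquad L_\mu(X^qw)=X^qL_\mu w,\qquad Y_\mu=X_\mu+L_\mu.
$$
The linear map $\Delta:V\to V\otimes V^+$ and the algebra morphism $\Delta^+:V^+\to V^+\otimes V^+$ are defined by
$$
\Delta w=w\otimes\mathbf 1+\sum_{w=w'\cdot w''}\ \sum_{p\in\mathbb N^d}\frac1{p!}\,Y^pw''\otimes\pi D^pw',\qquad\Delta(X_\mu\tau)=(\Delta^+X_\mu)\,\Delta\tau,\tag{1.4}
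$$
$$
\Delta^+X_\mu=X_\mu\otimes\mathbf 1+\mathbf 1\otimes X_\mu,\qquad\Delta^+w=(\pi\otimes\mathrm{Id})\Delta w\quad(|w|>0).\tag{1.5}
$$
Only the $p$ with $|p|<|w'|$ contribute to (1.4).

Given $\alpha\in\mathbb R^n$, take the alphabet $\{1,\dots,n\}$ and keep only $\mathbf 1$ and the words with consecutive letters $a,a+1,\dots,b$. The space $T\subset V$ is spanned by the $X^qw$ where $w$ is such a word with $\boldsymbol k=0$. The algebra $T^+\subset V^+$ is generated by the $X_\mu$ and all such words of positive degree. We write $\mathscr T_\alpha=(T,T^+)$.

**Assumption (A) –** *No sum of consecutive entries of $\alpha$ is an integer.*

A word is said to satisfy (A) if the sequence of exponents of its letters does.

*2. The model.* Attach a distribution $f_a\in C^{\alpha_a}$ to each letter. Set $\mathsf P(\mathbf 1)=1$ and
$$
\mathsf P(w)=\mathsf P_{\ell_{m-1}}\big(\cdots\mathsf P_{\ell_1}(\partial^{k_1}f_{a_1},\partial^{k_2}f_{a_2})\cdots,\partial^{k_m}f_{a_m}\big).
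$$
By (1.1), this is a continuous multilinear function of $f_{a_1},\dots,f_{a_m}$ with values in some $C^\gamma$. When the $f_a$ belong to $C^\infty_b=\bigcap_\gamma C^\gamma$, so does $\mathsf P(w)$. We then define, by induction on the length,
$$
\widetilde{\mathsf P}(w)=\mathsf P(w)-\sum_{w=w'\cdot w''}\ \sum_{|p|<\min(|w'|,-|w''|)}\frac1{p!}\,\widetilde{\mathsf P}(D^pw')\,\widetilde{\mathsf P}(L^pw''),\tag{1.6}
$$
with $\widetilde{\mathsf P}$ extended linearly. The linear map $\mathsf\Pi$ on $V$ and the characters $\mathsf g_x$ of $V^+$ are given by
$$
\mathsf\Pi(X^qw)(y)=y^q\,\mathsf P(w)(y),\qquad\mathsf g_x(X_\mu)=x_\mu,\qquad\mathsf g_x(w)=\widetilde{\mathsf P}(w)(x).\tag{1.7}
$$
As usual, $\mathsf\Pi_x=(\mathsf\Pi\otimes\mathsf g_x^{-1})\Delta$ and $\mathsf g_{yx}=\mathsf g_y*\mathsf g_x^{-1}$. For a Schwartz function $\varphi$ we put $\|\varphi\|_{(N)}=\max_{|k|\le N}\sup_z(1+|z|)^N|\partial^k\varphi(z)|$.

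**1 – Theorem.** *Under Assumption (A), the map $(f_1,\dots,f_n)\mapsto(\mathsf\Pi,\mathsf g)$ extends from $(C^\infty_b)^n$ to a locally Lipschitz map from $\prod_jC^{\alpha_j}$ into the models on $\mathscr T_\alpha$. For a word $w$ with letters $a,\dots,b$, set $\|f\|_w=\prod_{j=a}^b\|f_j\|_{\alpha_j}$. There is an integer $N$ such that*
$$
|\langle\mathsf\Pi_xw,\varphi_x^\lambda\rangle|\lesssim\|f\|_w\,\|\varphi\|_{(N)}\,\lambda^{|w|},\tag{1.8}
$$
*and, if $|w|>0$,*
$$
|\mathsf g_x(w)|\lesssim\|f\|_w,\qquad|\mathsf g_{yx}(w)|\lesssim\|f\|_w\,|y-x|^{|w|},\tag{1.9}
$$
*uniformly in $x,y\in\mathbb R^d$ and $0<\lambda\le1$.*

Restricting to the closure of the smooth functions in $\prod_jC^{\alpha_j}$ gives Theorem 1 of [4]. Indeed, the multinomial formula for $Y^p$, $L^p$ and $D^p$ turns (1.4)–(1.6) into the definitions of [4, Sections 1.2 and 4]. Four conventions have to be fixed in making this comparison.

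- One-letter words are allowed.
- When a multi-index is distributed over the weights of $w''$, the formulas of [4] show one slot more than $w''$ has links. We take this slot to be zero, in keeping with the convention made there for the last weight. Then (1.6) gives back (1.2) for two letters.
- In $\Delta^+$, positivity is tested on each word of $Y^pw''$ separately, as in the proofs of [4].
- In [4] the generators of $T^+$ are subject to the cut-off $\max(\sum|k_j|,\sum|\ell_j|)<\sum|\alpha_j|$. This removes some coefficients that are needed: for $\alpha=(0.7,0.7)$ and $|\ell|=1$, the word $[12]_\ell$ has degree $2.4$ and its expansion involves two derivatives. We prove the estimates for all words, and give stable finite truncations at the end of Section 3.

### 1.3 – Paracontrolled systems.

Fix $r>0$, a finite alphabet $\mathcal L$, and distributions $f_l\in C^{r_l}$ for $l\in\mathcal L$. A string $s=l_1\dots l_m$ has size $|s|=\sum_jr_{l_j}$. Let $\mathcal U$ be a finite set of strings of size less than $r$ that contains the empty string. An *$r$-paracontrolled system* is a family $(u_s)_{s\in\mathcal U}$ such that
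$$
u_s=\sum_{l\,:\,sl\in\mathcal U}\mathsf P(u_{sl},f_l)+u_s^\sharp,\qquad u_s^\sharp\in C^{r-|s|}.\tag{1.10}
$$
We may assume that $\mathcal U$ contains the initial segments of its elements, since the other strings do not affect $u_\emptyset$. Define $\mathscr T_{\mathcal L}$ in the same way as $\mathscr T_\alpha$, from all the words over $\mathcal L$ that satisfy (A) for the exponents $r_l$. It depends only on these exponents.

**2 – Theorem.** *Assume that $(r-|s|,r_{l_m},\dots,r_{l_1})$ satisfies (A) for every $s=l_1\dots l_m\in\mathcal U$. Then $u_\emptyset$ is the reconstruction of a modelled distribution of regularity $r$, for the model on $\mathscr T_{\mathcal L}$ defined by $(f_l)_{l\in\mathcal L}$.*

This is Theorem 2 of [4], where (A) is a standing assumption on all tuples of exponents. Some such assumption is needed: for $\mathcal L=\emptyset$ and $r=1$ the conclusion would make every function of the Zygmund class $C^1$ Lipschitz.

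Both theorems belong to the comparison between regularity structures [9] and paracontrolled calculus [8] developed by Bailleul & Hoshino [3]. A version of the above structure with regrouped weights is used in Bruned & Moench's general paracontrolled ansatz [7].

The only proof of the full statement known to us is the original one. Extending the approach of [11], it first expands some simplified paraproducts and their generalized derivatives, using alternating sums over multiple cuts. It then represents the true paraproducts as sums of simplified ones over chains of symbols, and identifies the resulting remainders with those of the model. We use none of these constructions, and no result of [4].

Our tools have the following sources.

- We treat $u\mapsto\mathsf P_\ell(u,f)$ as Hairer treats an integration operator in his extension theorem [9, Section 5]; see also [5]. That theorem does not apply as it stands, because our operator may have negative order and need not annihilate polynomials.
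- The splitting of scales in Proposition 4 is the classical one of pointwise regularity theory [12]. An induction on the last function is used in [11, Section 2] for simplified paraproducts with positive exponents.
- The description of recentring by a vanishing condition at the base point is familiar from [6]. Deducing the bounds on $\mathsf g_{yx}$ from those on $\mathsf\Pi_x$ is a form of the three-point argument of [13].
- The structure, the model and the enlarged alphabet of Section 5 are due to Bailleul & Moench.

What we add is the recursion of Proposition 8 for the true paraproducts, and the commutation relations that lead to it.

***Organisation of the article.*** Section 2 contains the analytic estimate and Section 3 the algebra. They are combined in Section 4 to prove Theorem 1. Theorem 2 is proved in Section 5. Appendix A collects definitions and a standard remark on test functions.

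***Notations.*** *The letters $k,\ell,p,q$ denote multi-indices, and $0\in\mathbb N$. We write*
$$
\mathsf T_x^\theta v=\sum_{|k|<\theta}\partial^kv(x)\frac{(\cdot-x)^k}{k!},
$$
*which is zero if $\theta<0$. The size at $x$ of a polynomial $Q$ and of a tempered distribution $u$ are measured by*
$$
|Q|_x=\max_k|\partial^kQ(x)|,\qquad[u]_{x,\gamma,N}=\sup\big\{\lambda^{-\gamma}|\langle u,\varphi_x^\lambda\rangle|\ ;\ 0<\lambda\le1,\ \|\varphi\|_{(N)}\le1\big\}.
$$
*The last quantity is non-increasing in $N$.*

## 2 – A pointwise estimate for one paraproduct

We show in this section that a paraproduct with $f\in C^\beta$ raises the order of a distribution at a point by $\beta+|\ell|$, up to a Taylor polynomial. High frequencies are handled by the following elementary fact.

**3 – Lemma.** *Let $s\ge0$ and $t\ge1$, and let $M\ge1$ be an integer. If $F$ has spectrum in $t\mathcal C$ and $|F(z)|\le(1+|z|)^s$, then for every Schwartz function $\varphi$*
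$$
|\langle F,\varphi\rangle|\lesssim_{s,M}t^{-M}\max_{|k|=M}\int(1+|z|)^s|\partial^k\varphi(z)|\,dz.
$$

***Proof –*** Take an even Schwartz function $\eta$ whose Fourier transform equals $1$ near $\mathcal C$ and $0$ near the origin. The pairing does not change if $\varphi(z)$ is replaced by $\int\eta(h)\varphi(z+h/t)\,dh$. All moments of $\eta$ vanish, so Taylor's formula bounds this function by a multiple of
$$
t^{-M}\sum_{|k|=M}\int_0^1\!\!\int|\eta(h)|\,|h|^M\,|\partial^k\varphi(z+\sigma h/t)|\,dh\,d\sigma.
$$
Integrate against $(1+|z|)^s$ and use $1+|z|\le(1+|z+\sigma h/t|)(1+|h|)$. ▷

**4 – Proposition.** *Fix $\gamma,\beta\in\mathbb R$, $\ell\in\mathbb N^d$ and $N\in\mathbb N$, with $\theta=\gamma+\beta+|\ell|\notin\mathbb N$. Let $u$ be a tempered distribution, $Q$ a polynomial of degree at most $N$, and $f$ a bounded function with compact spectrum. Then $v=\mathsf P_\ell(u,f)+Q\,S_1f$ satisfies*
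$$
\big[v-\mathsf T_x^\theta v\big]_{x,\theta,N'}+\big|\mathsf T_x^\theta v\big|_x\lesssim\big([u]_{x,\gamma,N}+|Q|_x\big)\,\|f\|_\beta,
$$
*where $N'$ and the implicit constant do not depend on $x,u,Q,f$.*

***Proof –*** We may assume that $x=0$ and that both factors on the right are at most $1$. Write $v$ as the finite sum $\sum_{i\ge0}v_i$, with $v_0=Q\,S_1f$ and $v_i=(S_{i-1}^\ell u)\Delta_if$ for $i\ge1$. With $\rho=2^{-i}$ and $\psi=(-\partial)^k(z^\ell K)$ we have
$$
\partial^kS_i^\ell u(y)=\rho^{|\ell|-|k|}\big\langle u,\big(\psi(\cdot-y/\rho)\big)_0^\rho\big\rangle,\qquad\|\psi(\cdot-y/\rho)\|_{(N)}\lesssim_k(1+2^i|y|)^N.
$$
Bernstein's inequality $\|\partial^k\Delta_if\|_\infty\lesssim_k2^{i(|k|-\beta)}$ and the Leibniz rule therefore give
$$
|\partial^kv_i(y)|\lesssim_k2^{i(|k|-\theta)}(1+2^i|y|)^N\tag{2.1}
$$
for $i\ge1$. The same bound holds for $i=0$ because $\deg Q\le N$. Summing (2.1) over $i$, at $y=0$ and for $|k|<\theta$, bounds $|\mathsf T_0^\theta v|_0$.

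Let $m$ be the least element of $\mathbb N$ larger than $\theta$. Since $\theta\notin\mathbb N$, the conditions $|k|<\theta$ and $|k|<m$ are equivalent. Choose an integer $M\ge1$ with $M>N-\theta$, and set $N'=N+M+m+d+1$. Take $\|\varphi\|_{(N')}\le1$ and $0<\lambda\le1$, and write $t=2^i\lambda$.

If $t\le1$, Taylor's formula and (2.1) give $|(v_i-\mathsf T_0^\theta v_i)(\lambda z)|\lesssim\lambda^\theta t^{m-\theta}(1+|z|)^{N+m}$. Hence
$$
|\langle v_i-\mathsf T_0^\theta v_i,\varphi_0^\lambda\rangle|\lesssim\lambda^\theta t^{m-\theta}.
$$
If $t>1$, then $i\ge1$. The function $v_i(\lambda\,\cdot)$ has spectrum in $t\mathcal C$ and is bounded by a multiple of $\lambda^\theta t^{N-\theta}(1+|z|)^N$. Using Lemma 3 for $v_i$, and (2.1) for its Taylor polynomial, we get
$$
|\langle v_i-\mathsf T_0^\theta v_i,\varphi_0^\lambda\rangle|\lesssim\lambda^\theta\Big(t^{N-\theta-M}+\sum_{|k|<\theta}t^{|k|-\theta}\Big).
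$$
The power of $t$ is positive in the first case and all the powers are negative in the second. The sum over $i$ is thus $O(\lambda^\theta)$. ▷

## 3 – The algebra of words

The algebraic facts that we need all follow from the way $\Delta$ commutes with differentiation and with the addition of a letter.

Fix a letter $a$ and a multi-index $k$. For a word $w\ne\mathbf 1$, let $I_\ell w$ be obtained by appending to $w$ the letter $a$, with derivative $k$, through a link of weight $\ell$. Extend $I_\ell$ to $V$ by
$$
I_\ell\mathbf 1=\delta_{\ell,0}\,[a]^k,\qquad I_\ell(X^qw)=\sum_{p\le q}\binom qpX^{q-p}I_{\ell+p}w.\tag{3.1}
$$
Every non-empty word is of the form $I_\ell w$ for some $a,k,\ell$ and a shorter word $w$. We have
$$
I_\ell X_\mu=X_\mu I_\ell+I_{\ell+e_\mu},\qquad L_\mu I_\ell=I_\ell L_\mu+I_{\ell+e_\mu},\qquad D_\mu Y^p=Y^pD_\mu+p_\mu Y^{p-e_\mu}.\tag{3.2}
$$
The first relation is Pascal's rule. The second says that the added weight falls either on an old link or on the new one. The third holds because $D_\mu$ commutes with the $L_\nu$ and $[D_\mu,X_\nu]=\delta_{\mu,\nu}$. The first two relations show that **$I_\ell$ commutes with $Y_\mu$**.

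Let $\varepsilon:V\to\mathbb R$ denote the coefficient of $\mathbf 1$.

**5 – Lemma.**

*(i) One has $(\varepsilon\otimes\mathrm{Id})\Delta=\pi$ and $(\pi\otimes\mathrm{Id})\Delta=\Delta^+\pi$.*

*(ii) One has $\Delta D_\mu=(D_\mu\otimes\mathrm{Id})\Delta$.*

*(iii) The map $C_\ell=\Delta I_\ell-(I_\ell\otimes\mathrm{Id})\Delta$ sends $V$ into $\mathbb R[X]\otimes V^+$, and for every word $w$*
$$
\Delta I_\ell w=(I_\ell\otimes\mathrm{Id})\Delta w+\sum_p\frac{X^p}{p!}\otimes\pi D^pI_\ell w.\tag{3.3}
$$

***Proof –*** (i) The two sides of each identity agree on $\mathbf 1$ and behave in the same way under multiplication by $X_\mu$. It is therefore enough to consider a word $w\neq\mathbf 1$. The only term of (1.4) seen by $\varepsilon$ has $w''=\mathbf 1$ and $p=0$, which gives the first identity. The second is (1.5) if $|w|>0$. If $|w|\le0$, the left factors of the non-zero terms of the sum in (1.4) have negative degree. They are killed by $\pi$, as is $w$, so both sides vanish.

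(ii) The operator $D_\mu$ does not change the positions of the cuts of a word, and its derivative falls on $w''$ or on $w'$. Thus
$$
\Delta D_\mu w=D_\mu w\otimes\mathbf 1+\sum_{w=w'\cdot w''}\sum_p\frac1{p!}\Big(Y^pD_\mu w''\otimes\pi D^pw'+Y^pw''\otimes\pi D^{p+e_\mu}w'\Big).
$$
This is $(D_\mu\otimes\mathrm{Id})\Delta w$, by the third relation in (3.2) and a shift of $p$. The identity passes from $\tau$ to $X_\nu\tau$ because $[D_\mu,X_\nu]$ and $[D_\mu\otimes\mathrm{Id},\Delta^+X_\nu]$ both equal $\delta_{\mu,\nu}$.

(iii) For $w=\mathbf 1$, formula (3.3) is immediate from (1.4). Let $w\neq\mathbf 1$. The cut $I_\ell w\cdot\mathbf 1$ produces the last sum in (3.3). The other cuts of $I_\ell w$ are the $w'\cdot I_\ell w''$, where $w=w'\cdot w''$. Here $w''=\mathbf 1$ corresponds to the new link, which can be cut exactly when $\ell=0$, in agreement with the definition of $I_\ell\mathbf 1$. Since $Y^pI_\ell=I_\ell Y^p$, we obtain (3.3). Finally, (3.2) gives $C_\ell X_\mu=(\Delta^+X_\mu)C_\ell+C_{\ell+e_\mu}$. The claim on $C_\ell(X^qw)$ follows by induction on $|q|$. ▷

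**6 – Proposition.** *One has $(\Delta\otimes\mathrm{Id})\Delta=(\mathrm{Id}\otimes\Delta^+)\Delta$. Moreover, $V^+$ is a connected graded bialgebra whose characters form a group.*

***Proof –*** Let $E=(\Delta\otimes\mathrm{Id})\Delta-(\mathrm{Id}\otimes\Delta^+)\Delta$. Let $\varepsilon$, $D^p$ and $I_\ell$ act on the first factor of $V\otimes V^+\otimes V^+$. As $\Delta$ maps $\mathbb R[X]$ into $\mathbb R[X]\otimes V^+$, the three parts of Lemma 5 give respectively
$$
\varepsilon E=0,\qquad D^pE=ED^p,\qquad(EI_\ell-I_\ell E)V\subset\mathbb R[X]\otimes V^+\otimes V^+.
$$
Suppose that $Ew=0$. Then $EI_\ell w=\sum_pX^p\otimes c_p$ for some $c_p\in V^+\otimes V^+$, and
$$
p!\,c_p=\varepsilon D^pEI_\ell w=\varepsilon ED^pI_\ell w=0.
$$
Since $E\mathbf 1=0$, the map $E$ vanishes on all words. It then vanishes on $V$, because $E(X_\mu\tau)$ is $E\tau$ multiplied by the sum of the three copies of $X_\mu$.

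Applying $\pi$ to the first factor and using Lemma 5(i), we get the coassociativity of $\Delta^+$ on $\pi V$, which generates $V^+$. Both coproducts preserve the degree. By (1.4) and Lemma 5(i), the character that kills all generators is a counit. For characters $g,h$, the quantity $(h*g)(w)-h(w)$ involves $h$ only through the $X_\mu$ and words shorter than $w$. Every $g$ thus has a left inverse, built by induction on the length from $h(X_\mu)=-g(X_\mu)$. So the characters form a group. ▷

Proposition 6 gives the usual formulas
$$
\mathsf\Pi=(\mathsf\Pi_x\otimes\mathsf g_x)\Delta,\qquad\mathsf\Pi_x=(\mathsf\Pi_y\otimes\mathsf g_{yx})\Delta,\qquad\mathsf g_y=\mathsf g_{yx}*\mathsf g_x,\tag{3.4}
$$
and the definitions give
$$
\mathsf\Pi_x(X^q\tau)=(\cdot-x)^q\,\mathsf\Pi_x\tau,\qquad\mathsf g_{yx}(X^q)=(y-x)^q.\tag{3.5}
$$

The words occurring in $\Delta w$ consist of consecutive letters of $w$, and the left factors receive no new derivatives. So $\mathscr T_\alpha$ and $\mathscr T_{\mathcal L}$ are stable under the coproducts.

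To truncate them, put $H(w)=\sum_j|\alpha_{a_j}|+\sum_j|\ell_j|$. No word in $\Delta w$ has a larger value of $H$ than $w$, since $|p|<|w'|\le H(w')$ in (1.4). For each $H_0$, the condition $H\le H_0$ therefore defines a stable substructure, and it involves finitely many words. Its homogeneous components are finite dimensional, and its sets of degrees are locally finite and bounded below. These truncations exhaust $\mathscr T_\alpha$ and $\mathscr T_{\mathcal L}$.

## 4 – The model of iterated paraproducts

Until the last step of the proof, the $f_a$ are bounded functions with compact spectrum. All paraproducts are then finite sums, and every $\mathsf\Pi\tau$ is a smooth function of polynomial growth.

### 4.1 – A recursion for the recentred paraproducts.

We first check that the correction terms in (1.6) are those that make $\mathsf\Pi_xw$ vanish at $x$ to the right order.

**7 – Lemma.** *If the word $w\ne\mathbf 1$ satisfies (A), then $\mathsf T_x^{|w|}\mathsf\Pi_xw=0$.*

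***Proof –*** We show by induction on the length that
$$
(\mathsf\Pi_xw)(x)=\begin{cases}\widetilde{\mathsf P}(w)(x)&\text{if }|w|<0,\\0&\text{if }|w|>0.\end{cases}\tag{4.1}
$$
Evaluate $\mathsf\Pi w=(\mathsf\Pi_x\otimes\mathsf g_x)\Delta w$ at $x$. By (3.5) we may replace $Y^p$ by $L^p$, so
$$
\mathsf P(w)(x)=(\mathsf\Pi_xw)(x)+\mathsf g_x(\pi w)+\sum_{\substack{w=w'\cdot w''\\w''\ne\mathbf 1}}\ \sum_{|p|<|w'|}\frac1{p!}\,\widetilde{\mathsf P}(D^pw')(x)\,(\mathsf\Pi_xL^pw'')(x).
$$
By induction, the last factor is $\widetilde{\mathsf P}(L^pw'')(x)$ if $|p|<-|w''|$, and zero otherwise. The double sum is thus the one in (1.6). Hence $(\mathsf\Pi_xw)(x)=\widetilde{\mathsf P}(w)(x)-\mathsf g_x(\pi w)$, which is (4.1).

The operators $S_i^\ell$ and $\Delta_i$ are convolutions, so the Leibniz rule gives $\partial^p\mathsf\Pi=\mathsf\Pi D^p$. Lemma 5(ii) then gives $\partial^p\mathsf\Pi_xw=\mathsf\Pi_xD^pw$. By (4.1), this vanishes at $x$ when $|p|<|w|$. ▷

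For a word $w$, define the polynomial
$$
(Q_xw)(y)=\sum_p\frac{y^p}{p!}\,\mathsf g_x^{-1}(\pi D^pw).
$$
It is the contribution to $\mathsf\Pi_xw$ of the terms of $\Delta w$ whose left factor lies in $\mathbb R[X]$. Its degree is at most $\max(|w|,0)$, and $Q_x\mathbf 1=1$. Here is the general form of (1.3).

**8 – Proposition.** *Let $w$ be a word such that $\overline w=I_\ell w$ is a word satisfying (A). Write $f=\partial^kf_a$ for the function carried by the last letter of $\overline w$, and set*
$$
v=\mathsf P_\ell(\mathsf\Pi_xw,f)+\delta_{\ell,0}\,(Q_xw)\,S_1f.
$$
*Then*
$$
\mathsf\Pi_x\overline w=v-\mathsf T_x^{|\overline w|}v,\qquad Q_x\overline w=-\mathsf T_x^{|\overline w|}v.
$$

***Proof –*** Expanding $z^q=(y+(z-y))^q$ in the definition of $S_i^\ell$, and using the moments of $K$, we find
$$
\mathsf P_\ell(y^qu,f)=\sum_{p\le q}\binom qp\,y^{q-p}\,\mathsf P_{\ell+p}(u,f),\qquad\mathsf P_\ell(1,f)=\delta_{\ell,0}\,(f-S_1f).
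$$
Compare with (3.1). If $\tau_{\rm pol}$ denotes the component of $\tau\in V$ in $\mathbb R[X]$, we obtain
$$
\mathsf\Pi I_\ell\tau=\mathsf P_\ell(\mathsf\Pi\tau,f)+\delta_{\ell,0}\,(\mathsf\Pi\tau_{\rm pol})\,S_1f.
$$
Applying $\mathsf\Pi\otimes\mathsf g_x^{-1}$ to (3.3) now gives $\mathsf\Pi_x\overline w=v+Q_x\overline w$. The operator $\mathsf T_x^{|\overline w|}$ kills the left side by Lemma 7. It fixes $Q_x\overline w$, whose monomials have degree less than $|\overline w|$. Both formulas follow. ▷

### 4.2 – Proof of Theorem 1.

In the first two steps we assume that $\|f_a\|_{\alpha_a}\le1$ for every letter. All words satisfy (A), and no constant depends on the $f_a$ or on the base points.

***Step 1. The bound on $\mathsf\Pi_x$.*** We claim that for every word $w$ there is an $N$ such that
$$
[\mathsf\Pi_xw]_{x,|w|,N}+|Q_xw|_x\lesssim1.\tag{4.2}
$$
This holds for the empty word with $N=d+1$. Suppose that it holds for $w$, and increase $N$ so that $N\ge|w|$. Apply Proposition 4 to the function $v$ of Proposition 8, with $\gamma=|w|$ and $\beta=\alpha_a-|k|$. Here $\theta=|\overline w|$, which is not an integer. The conclusion is exactly (4.2) for $\overline w$, so the claim follows by induction.

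By (3.5), multiplying a word by $X^q$ amounts to replacing $\varphi$ by $\lambda^{|q|}z^q\varphi$. Thus $[\mathsf\Pi_x(X^qw)]_{x,|q|+|w|,N}\lesssim1$ for $N$ large enough.

***Step 2. The bounds on $\mathsf g$.*** We have $\langle\mathsf\Pi_yX^p,K_y^\lambda\rangle=\delta_{p,0}$. For any character $h$ and any word $w$ of positive degree, (1.4) therefore gives
$$
\big\langle(\mathsf\Pi_y\otimes h)\Delta w,K_y^\lambda\big\rangle=h(w)+\langle\mathsf\Pi_yw,K_y^\lambda\rangle+\sum_{\substack{w=w'\cdot w''\\w''\ne\mathbf 1}}\sum_p\frac1{p!}\,h(\pi D^pw')\,\langle\mathsf\Pi_yY^pw'',K_y^\lambda\rangle.
$$
For $\lambda\le1$, the two pairings on the right are $O(\lambda^{|w|})$ and $O(\lambda^{|w''|+|p|})$ by Step 1, and $w'$ is shorter than $w$. If the left side is $O(\lambda^{|w|})$ for every $w$, induction on the length thus gives $|h(w)|\lesssim\lambda^{|w|}$. We use this twice, computing the left side from (3.4).

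- Take $h=\mathsf g_y$ and $\lambda=1$. The left side is $S_0\mathsf P(w)(y)$, which is bounded by (1.1). Hence $|\mathsf g_y(w)|\lesssim1$.
- Take $h=\mathsf g_{yx}$ and $\lambda=|y-x|\in(0,1]$. The left side is $\langle\mathsf\Pi_xw,\varphi_x^\lambda\rangle$, where $\varphi$ is the translate of $K$ by the unit vector $(y-x)/\lambda$. It is $O(\lambda^{|w|})$ by Step 1. Hence $|\mathsf g_{yx}(w)|\lesssim|y-x|^{|w|}$.

For $|y-x|>1$ we use the last identity in (3.4), which reads
$$
\mathsf g_{yx}(w)=\mathsf g_y(w)-\sum_{w=w'\cdot w''}\sum_p\frac1{p!}\,\mathsf g_x(\pi D^pw')\,\mathsf g_{yx}(\pi Y^pw'').
$$
In each non-zero term, $Y^pw''$ has degree less than $|w|$ and involves shorter words. The bound $|\mathsf g_{yx}(w)|\lesssim|y-x|^{|w|}$ follows again by induction.

***Step 3. General distributions and continuity.*** Let $w$ have letters $a,\dots,b$. Every term of (1.4) and (1.6) contains each letter exactly once. By (3.4) and induction, $\mathsf g_x(w)$, $\mathsf\Pi_xw$ and $\mathsf g_{yx}(w)$ are multilinear in $(f_a,\dots,f_b)$. Steps 1 and 2 therefore prove (1.8) and (1.9) for bounded functions with compact spectrum.

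These multilinear maps depend on $\alpha$ only through the integer parts of the sums of consecutive exponents. By (A), they do not change when every $\alpha_j$ is lowered by a small $\kappa>0$, and (A) still holds.

Now take arbitrary $f_j\in C^{\alpha_j}$. The functions $S_if_j$ are bounded, have compact spectrum, and satisfy $\|S_if_j\|_{\alpha_j}\lesssim\|f_j\|_{\alpha_j}$. They converge to $f_j$ in $C^{\alpha_j-\kappa}$. Along this sequence, $\mathsf\Pi w$ converges to $\mathsf P(w)$ by (1.1). By multilinearity and (1.9) for the lowered exponents, $\mathsf g_x(w)$ converges uniformly in $x$. These limits define the extension. It agrees with (1.7) on $(C_b^\infty)^n$, where $S_if_j\to f_j$ in every $C^\gamma$.

The quantities $\mathsf\Pi_xw$ and $\mathsf g_{yx}(w)$ are finite algebraic expressions in $\mathsf\Pi$ and $\mathsf g$, so they converge too. The bounds (1.8) and (1.9), with the original exponents, pass to the limit. Together with (3.5), the multiplicativity of $\mathsf g_{yx}$ and the remark on test functions in Appendix A.2, they show that $(\mathsf\Pi,\mathsf g)$ is a model. The limits are bounded multilinear maps for the model seminorms, so the dependence on $(f_1,\dots,f_n)$ is locally Lipschitz. ▷

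## 5 – The lift of a paracontrolled system

The quantities attached to a word depend on its letters only through the exponents and distributions that they carry. Theorem 1 thus applies to any word satisfying (A), over any alphabet and with repeated letters allowed. In particular it provides a model on $\mathscr T_{\mathcal L}$.

***Proof of Theorem 2 –*** For each $s\in\mathcal U$, add to $\mathcal L$ a letter $\sharp_s$ with exponent $r-|s|$ and distribution $u_s^\sharp$. The model for this larger alphabet extends the one for $\mathcal L$. Set
$$
\omega=\sum_{s=l_1\dots l_m\in\mathcal U}[\sharp_s\,l_m\dots l_1],
$$
with all derivatives and weights equal to zero. Each of these words has degree $r$ and satisfies (A). Iterating (1.10) gives $u_\emptyset=\mathsf\Pi\omega$.

For a character $h$ write $\widehat h=(\mathrm{Id}\otimes h)\Delta$, and define
$$
\boldsymbol u(x)=\widehat{\mathsf g_x}\,\omega-\omega.
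$$
In every cut, the letter $\sharp_s$ belongs to $w'$. By (1.4), $\boldsymbol u$ therefore takes values in a truncation of $\mathscr T_{\mathcal L}$, in degrees less than $r$. It is bounded by (1.9). Proposition 6 gives $\widehat{\mathsf g_{yx}}\,\widehat{\mathsf g_x}=\widehat{\mathsf g_y}$, so
$$
\boldsymbol u(y)-\widehat{\mathsf g_{yx}}\,\boldsymbol u(x)=\widehat{\mathsf g_{yx}}\,\omega-\omega.
$$
By (1.9), the component of degree $\gamma$ of the right side is $O(|y-x|^{r-\gamma})$. Thus $\boldsymbol u$ is a modelled distribution of regularity $r$.

Finally, (3.4) gives $u_\emptyset-\mathsf\Pi_x\boldsymbol u(x)=\mathsf\Pi_x\omega$. By (1.8), the pairing of this distribution with $\varphi_x^\lambda$ is $O(\lambda^r)$. Since $r>0$, this identifies $u_\emptyset$ as the reconstruction of $\boldsymbol u$. ▷

## A – Appendix

### A.1 – Models and modelled distributions.

We follow [3, 9]. A *concrete regularity structure* consists of a connected graded bialgebra $(T^+,\Delta^+)$ and a graded right comodule $(T,\Delta)$. Their homogeneous components are finite dimensional, and their sets of degrees are locally finite and bounded below. Characters of $T^+$ are multiplied by $g*h=(g\otimes h)\Delta^+$. For an increasing union of such structures, the definitions below apply to each member of the union.

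Let $\beta_0\le0$ be the least degree in $T$, and fix an integer $n_0\ge-\beta_0$. A *model* consists of a linear map $\mathsf\Pi$ from $T$ into the distributions that are locally in $C^{\beta_0}$, and of characters $\mathsf g_x$ of $T^+$, such that
$$
|\langle\mathsf\Pi_x\tau,\varphi_x^\lambda\rangle|\lesssim\lambda^{|\tau|},\qquad|\mathsf g_{yx}(\sigma)|\lesssim|y-x|^{|\sigma|}
$$
for homogeneous $\tau\in T$ and $\sigma\in T^+$. The bounds are locally uniform in $x,y$. They are uniform in $\lambda\le1$ and in the functions $\varphi$ supported in the unit ball with $\|\varphi\|_{C^{n_0}}\le1$. Distances between models are measured by the best constants in the same bounds for the differences.

A *modelled distribution of regularity $r$* is a bounded function $\boldsymbol u$, with values in the part of $T$ of degree less than $r$, such that the component of degree $\gamma$ of $\boldsymbol u(y)-\widehat{\mathsf g_{yx}}\boldsymbol u(x)$ is $O(|y-x|^{r-\gamma})$. For $r>0$, its *reconstruction* is the unique distribution $u$ such that $|\langle u-\mathsf\Pi_x\boldsymbol u(x),\varphi_x^\lambda\rangle|\lesssim\lambda^r$, with the same uniformity as above [9, Theorem 3.10].

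### A.2 – Test functions.

The bound (1.8) may use more than $n_0$ derivatives of $\varphi$. It is well known that this makes no difference, see for instance [5], and we include the argument.

Normalize $\|f_a\|_{\alpha_a}\le1$. Take $\tau=X^qw\in T$ and set $F=\lambda^{-|\tau|}(\mathsf\Pi_x\tau)(x+\lambda\,\cdot)$. Let $\psi$ be a fixed Schwartz function, $0<\rho\le1$ and $y=x+\lambda z$. By (3.4), (1.8) and (1.9),
$$
|\langle F,\psi_z^\rho\rangle|=\lambda^{-|\tau|}\big|\big\langle(\mathsf\Pi_y\otimes\mathsf g_{yx})\Delta\tau,\psi_y^{\lambda\rho}\big\rangle\big|\lesssim\sum_\gamma|z|^{|\tau|-\gamma}\rho^\gamma\lesssim\rho^{\beta_0}(1+|z|)^{|\tau|-\beta_0},
$$
where $\gamma$ runs over the degrees of the left factors of $\Delta\tau$. In particular, $|\Delta_iF(z)|\lesssim2^{-i\beta_0}(1+|z|)^{|\tau|-\beta_0}$.

Let $\varphi$ be smooth and supported in the unit ball. If $n_0>-\beta_0$, Lemma 3 with $M=n_0$ gives
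$$
|\langle\Delta_iF,\varphi\rangle|\lesssim2^{-i(\beta_0+n_0)}\|\varphi\|_{C^{n_0}}\qquad(i\ge0),
$$
and the term $i=-1$ is bounded directly. Summing over $i$, we get $|\langle F,\varphi\rangle|\lesssim\|\varphi\|_{C^{n_0}}$. This is the required bound, and it extends by density to $\varphi$ of class $C^{n_0}$. By (A), the only other case is $n_0=\beta_0=0$. There, taking $\psi=K$ and letting $\rho\to0$ shows that $|F|\lesssim1$ on the unit ball.

Finally, testing $\mathsf\Pi w=(\mathsf\Pi_x\otimes\mathsf g_x)\Delta w$ against the kernel of $\Delta_i$ centred at $x$, and using (1.8) and (1.9), gives $\|\mathsf\Pi w\|_{\beta_0}\lesssim1$.
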